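\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\H{\mathbb{H}}\def\F{\mathbb{F}}
\def\calO{\mathcal{O}}\def\M{\mathcal{M}}\def\U{\mathcal{U}}\def\Rod{\mathcal{R}}
\def\PSL{\mathrm{PSL}}\def\PGL{\mathrm{PGL}}
\def\Isom{\mathrm{Isom}}\def\vol{\mathrm{vol}}

\begin{document}

\title{Link Complements with Many Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"orner showed that there are 19 to 21 link complements with a regular tessellation by ideal Platonic solids. We replace the tessellation by a numerical hypothesis and find the best constant. Apart from an explicit list of at most 21 manifolds, every hyperbolic link complement has at most $24/v_8$ isometries per unit volume, where $v_8$ is the volume of the regular ideal octahedron. We confirm 19 of these exceptions, six of which are not on G\"orner's list. The bound is attained infinitely often, by complements of rods in the 3-torus. These rod complements are also the only infinite family in a class of link complements that contains all Platonic regular tessellations.
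\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic surface has at most $42/\pi$ isometries per unit area, and the extremal surfaces are regular maps. Cusped orientable hyperbolic 3-manifolds behave similarly. By Meyerhoff \cite{Mey}, they have at most $24/v_3\approx 23.6$ isometries per unit volume, where $v_3\approx1.0149$ is the volume of the regular ideal tetrahedron. Equality holds for the infinitely many amphicheiral regular tessellations by tetrahedra.

Few of these are complements of links in $S^3$. G\"orner \cite{Goe} proved that only 19 to 21 link complements are tessellated by ideal Platonic solids with a symmetry group that is transitive on oriented flags. We ask how far this finiteness extends when no tessellation is given and we merely count isometries. The threshold turns out to be $24/v_8\approx6.55$ isometries per unit volume, where $v_8\approx3.6639$. Above it, regularity is a consequence rather than a hypothesis, provided that we admit the honeycombs $\{4,4,4\}$ and $\{3,6,3\}$, whose cells are Euclidean tilings.

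\subsection{Earlier Work}

From \cite{Goe} we take the classification for the Platonic types, which is computer assisted, and the idea that a link group normal in a one-cusped group is determined by one cusp. Baker, G\"orner and Reid \cite{BGR} used this idea to find all principal congruence link groups. Futer, Kalfagianni and Purcell \cite{FKP} bounded the volume of a periodic link in terms of its period. Isometries of a link complement need not extend to $S^3$; see \cite{PP}.

We rely on the work of Adams \cite{Ada} and of Drewitz and Kellerhals \cite{DK} on small cusped orbifolds. The combinatorial objects in Section~\ref{sec:links} are known from the theory of locally toroidal polytopes \cite{MS}. The rod packing in Section~\ref{sec:rods} comes from crystallography, and its relation to the Borromean rings is classical; see \cite{HP}.

\subsection{Remarks}

A link complement always means a finite-volume hyperbolic one, up to isometry. We do not settle the two cases left open in \cite{Goe}. Neither can be an exception to our inequality. Our list has two undecided entries of its own, so its agreement in length with G\"orner's is a coincidence. No new computer calculation is used.

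\section{Main Theorem and Overview}\label{sec:main}

Let $\calO=\Z[u]$, where $u=i$ or $u=\zeta=e^{\pi i/3}$, and let $p_w$ be the translation of $\C$ by $w$. For square-free $\tau\in\calO$, let $\Gamma_0(\tau)\subset\PGL(2,\calO)$ consist of the matrices with lower left entry divisible by $\tau$. Let $\Gamma_\tau$ be its normalizer in $\PGL(2,\C)$. It has one cusp, with translation lattice $\calO$. For prime $\tau$ it is obtained by adjoining the involution $x\mapsto-1/(\tau x)$. Five of these groups will matter:
\[
\begin{array}{c|ccccc}
(u,\tau)&(\zeta,1)&(i,1)&(\zeta,2)&(i,1+i)&(\zeta,1+\zeta)\\\hline
\text{type}&\{3,3,6\}&\{3,4,4\}&\{4,3,6\}&\{4,4,4\}&\{3,6,3\}\\
\text{covolume}&v_3/12&v_8/24&5v_3/24&v_8/16&v_3/6
\end{array}
\]
In the first three cases, $\Gamma_\tau$ is the rotation group of the honeycomb of that type. In the last two, $\Gamma_0(\tau)$ is the rotation group, and the involution exchanges the honeycomb with its dual \cite{NR}. The cell at $\infty$ is then the cone over the square or triangular tiling with vertex set $\calO$.

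\begin{definition}
For $z\in\calO\setminus0$, let $U^\tau_z$ be the normal closure of $p_z$ in $\Gamma_\tau$, and let $\U^\tau_z=\H^3/U^\tau_z$. Let $T_z$ be the quotient of the above tiling by $z\calO$, and $T_z^*$ its dual.
\end{definition}

For the first three types, $\U_z^\tau$ is G\"orner's universal regular tessellation of cusp modulus $z$. Up to isometry, it depends on $z$ only up to units and complex conjugation.

\begin{definition}
The \emph{rods} are the lines $\R\times\{m\}\times\{m'+\frac12\}$ with $m,m'\in\Z$, together with their images under cyclic permutations of the coordinates. The \emph{rod complement} $\Rod_n$ is the complement of their image in $\R^3/n\Z^3$.
\end{definition}

Let $v_*=0.4444\ldots$ be the covolume of $\PGL(2,\Z[\frac{1+\sqrt{-7}}2])$.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Every link complement $\M$ that is not listed in Table~\ref{table} satisfies
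\begin{equation}\label{eq:bound}
|\Isom(\M)|\le\frac{24}{v_8}\,\vol(\M).
\end{equation}
Every unmarked entry of the table is a link complement violating \eqref{eq:bound}. Thus there are at least 19 and at most 21 exceptions.
\item Every $\Rod_n$ is a link complement, and it attains equality in \eqref{eq:bound} for $n\ne2$.
\item Among the link complements $\M$ such that $\Isom^+(\M)$ is transitive on the cusps and $\vol(\M)<v_*|\Isom^+(\M)|$, all but finitely many are rod complements. Transitivity is automatic if $\vol(\M)<\frac13v_3|\Isom^+(\M)|$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\caption{The exceptions $\U^\tau_z$. Volumes are in units of $v_3$ for $u=\zeta$ and of $v_8$ for $u=i$. The entries marked $*$ are undecided.}\label{table}
\begin{tabular}{c|c|c|c}
type&$z$&volume&cusps\\\hline\hline
$\{3,3,6\}$&$2,\ 2+\zeta,\ 3,\ 2+2\zeta$&10, 28, 54, 120&5, 8, 12, 20\\
&$3+\zeta,\ 3+2\zeta,\ 4,\ 4+\zeta$&182, 570, 640, 672&28, 60, 80, 64\\\hline
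$\{3,4,4\}$&$2,\ 2+2i,\ 3$&4, 16, 30&6, 12, 20\\\hline
$\{4,3,6\}$&$1+\zeta,\ 2$&30, 80&8, 16\\\hline
$\{4,4,4\}$&$1+i,\ 2,\ 2+2i,\ 3$&2, 8, 64, 90&4, 8, 32, 40\\\hline
$\{3,6,3\}$&$1+\zeta,\ 2$&18, 40&6, 10\\
&$3^*,\ (2+2\zeta)^*$&&
\end{tabular}
\end{table}

The rotation groups of the four Platonic honeycombs have one cusp and covolume less than $0.35$. So all Platonic regular tessellations satisfy the hypothesis of (3).

Section~\ref{sec:cusps} shows that a violation of \eqref{eq:bound} forces $\M$ to be some $\U^\tau_z$. Section~\ref{sec:inf} eliminates values of $z$, and Section~\ref{sec:links} proves that the six new manifolds are link complements. Section~\ref{sec:rods} treats the rod complements, and Section~\ref{sec:proof} assembles the proof.

\section{Regularity from Symmetry}\label{sec:cusps}

Write $\M=\H^3/N$, and let $\Delta$ be the normalizer of $N$ in $\PGL(2,\C)$. Its covolume is $\vol(\M)/|\Isom^+(\M)|$. A cusp of an orientable orbifold is \emph{rigid} if its group contains a rotation of order at least 3. We use the following results.

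\begin{enumerate}
\item[(A)] The two smallest volumes of orientable hyperbolic 3-orbifolds with a non-rigid cusp are $v_8/12$ and $v_*$. They are attained only by the one-cusped orbifolds of $\PSL(2,\Z[i])$ and $\PGL(2,\Z[\frac{1+\sqrt{-7}}2])$ \cite{Ada,NR}.
\item[(B)] A cusped non-arithmetic hyperbolic 3-orbifold, orientable or not, has volume at least $0.1715$ \cite{DK}.
\item[(C)] Every arithmetic Kleinian group commensurable with $\PGL(2,\calO)$ is conjugate into some $\Gamma_\tau$. The covolume of $\Gamma_\tau$ is that of $\Gamma_1$ times $\prod(|q|^2+1)/2$, where $q$ runs over the primes dividing $\tau$ \cite[Chapter 11]{MR}.
\item[(D)] Dehn filling along slopes that are all longer than 6, measured on disjoint cusp neighborhoods, yields a manifold with infinite fundamental group \cite{Ago,Lac}.
\end{enumerate}

\begin{lemma}\label{lem:onecusp}
An orientable hyperbolic 3-orbifold with at least two cusps has volume at least $v_3/3$.
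\end{lemma}

\begin{proof}
Make the first cusp neighborhood maximal, and lift it to the horoball of height 1 about $\infty$. Some isometric sphere then has radius 1, and the shortest translation has length $\ell\ge1$. If the cusp is non-rigid, its cross-section has area at least $\sqrt3/4$.

Suppose it is rigid. The open unit discs under the translates of this isometric sphere do not cover $\C$, since otherwise the Ford domain would have no second cusp. So $\ell\ge\sqrt3$ for a hexagonal lattice and $\ell\ge\sqrt2$ for a square one. The area is again at least $\sqrt3/4$.

Expand a second cusp neighborhood until it touches itself or the first. Its translations have length at least 1, so its area is at least $\sqrt3/12$. The two neighborhoods have total volume at least $\sqrt3/6$. By B\"or\"oczky's bound they occupy at most the fraction $\sqrt3/(2v_3)$ of the orbifold \cite{Mey}.
\end{proof}

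\begin{lemma}\label{lem:rigid}
Suppose that $\Delta$ has a single cusp and that this cusp is rigid. Then $\Delta$ is a maximal lattice. If $\Delta$ is arithmetic, then up to conjugacy $\Delta=\Gamma_\tau$ and $N=U^\tau_z$ with $|z|^2|\tau|\le36$. Moreover, a lattice with a single rigid cusp has only finitely many normal subgroups that are link groups.
\end{lemma}

\begin{proof}
A link group is generated by parabolic elements. So $N$ is the normal closure in $\Delta$ of its lattice $L$ of translations at $\infty$. Let $\Gamma\supset\Delta$ be a lattice. Since $L$ is invariant under $-1$ and under a rotation of order 3 or 4, it is normal in the stabilizer $\Gamma_\infty$. Since $\Delta$ has one cusp, $\Gamma=\Delta\Gamma_\infty$. Hence $N$ is normal in $\Gamma$, and $\Gamma=\Delta$.

By (D), $L$ contains a nonzero vector of length at most 6 on the maximal cusp of $\Delta$. As $L$ is square or hexagonal, this bounds its index among all translations. This argument uses only that $N$ is normal, so it proves the last claim.

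If $\Delta$ is arithmetic, its invariant trace field contains the cusp shape, so it is $\mathbb Q(u)$. By (C), $\Delta=\Gamma_\tau$, and $L$ is an ideal $z\calO$. An element of $\Gamma_\tau$ that moves $\infty$, normalized to determinant 1, has lower left entry of modulus at least $|\tau|^{1/2}$. So the horoball of height $|\tau|^{-1/2}$ is embedded, and $|z||\tau|^{1/2}\le6$.
\end{proof}

\begin{lemma}\label{lem:five}
If $\M$ violates \eqref{eq:bound}, then $\M=\U^\tau_z$ for one of the five types, and $|z|^2|\tau|\le36$. Unless the type is $\{3,3,6\}$, we may take $z=a$ or $z=a(1+u)$ with $a$ a positive integer.
\end{lemma}

\begin{proof}
The orbifold $\M/\Isom(\M)$ has volume less than $v_8/24<0.1715$, so it is arithmetic by (B). The covolume of $\Delta$ is less than $v_8/12<v_3/3$. By Lemma~\ref{lem:onecusp} and (A), $\Delta$ has a single rigid cusp, and Lemma~\ref{lem:rigid} applies. By (C), only our five groups $\Gamma_\tau$ have covolume less than $v_8/12$.

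Four of them have covolume at least $v_8/24$. For these, $\M$ must have an orientation-reversing isometry. This normalizes $\Delta$, and we may assume that it fixes $\infty$. It then preserves both $\calO$ and $z\calO$, so $z\calO=\bar z\calO$.
\end{proof}

\section{Eliminating Cusp Moduli}\label{sec:inf}

For the types $\{3,3,6\}$, $\{3,4,4\}$ and $\{4,3,6\}$, G\"orner's main theorem \cite{Goe} determines which of the spaces in Lemma~\ref{lem:five} are finite-volume manifolds. They are the thirteen in Table~\ref{table}, and all are link complements. The two self-dual types remain.

\begin{lemma}\label{lem:elim}
If $\M$ violates \eqref{eq:bound} and has type $\{4,4,4\}$ or $\{3,6,3\}$, then it is listed in Table~\ref{table}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:five}, we must exclude $z=1,4,5,3+3i$ for $\tau=1+i$, and $z=1,4$ for $\tau=1+\zeta$. The group $U_z^\tau$ is generated by the $\Gamma_0(\tau)$-conjugates of $p_z$ and of $\left(\begin{smallmatrix}1&0\\-\tau z&1\end{smallmatrix}\right)$.

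For $z=1$, it contains $p_{\bar\tau}\left(\begin{smallmatrix}1&0\\-\tau&1\end{smallmatrix}\right)$. This has trace $2-|\tau|^2\in\{0,-1\}$, so it is elliptic.

The generators also show that $U^\tau_z\subset U^1_z$. For $u=i$ and $z=4,5,3+3i$, the latter group has infinite covolume by \cite{Goe}.

Finally, let $\tau=1+\zeta$ and $z=4$. The generators lie in $\PSL(2,\calO)$, with upper right entry divisible by 4 and lower left entry divisible by $4\tau$. So $U^\tau_4$ is conjugate into $\Gamma=\Gamma_0(8\tau)\cap\PSL(2,\calO)$. The weight 2 newform of level 24 has no complex multiplication. Its base change \cite{Lan} to $\mathbb Q(\sqrt{-3})$ is therefore a cusp form, of level $8\sqrt{-3}$. By the Eichler--Shimura--Harder isomorphism \cite{Har}, there is a nonzero homomorphism $\Gamma\to\C$ that vanishes on parabolic elements. Its kernel has infinite index and contains the conjugate of $U^\tau_4$.
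\end{proof}

\section{Proving that the Six New Manifolds Are Link Complements}\label{sec:links}

We describe each manifold $\M$ by gluing cones over $T_z$, four around each edge for $\{4,4,4\}$ and three for $\{3,6,3\}$, so that every vertex link is $T_z^*$. Each vertex $V$ and each cell $C$ gives one cusp. If $\pi_1(\M)$ is generated by peripheral curves, then $\M=\U^\tau_z$. This condition says that the space obtained by coning off the cusps is simply connected. It holds in particular for link complements. A cell has volume $|z|^2v_8/2$ or $2|z|^2v_3$, respectively.

As in \cite{Goe,BGR}, we look for a simply connected Dehn filling, which is $S^3$ by Perelman's theorem. Choose a filling slope at each cusp. Call a slope \emph{dead} if it is trivial in the filled manifold, and call a cusp dead if all its slopes are. If a planar surface in $\M$ has all but one of its boundary curves dead, then the last one is dead too. If $\pi_1(\M)$ is generated by peripheral curves, it suffices to show that all cusps are dead. The shortest slopes of $T_z$, which we call \emph{short}, come in two or three directions, and any two form a basis.

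\subsection{Modulus $1+i$}

The complement of the square weave in $\R^2\times\R$ is tessellated by regular ideal octahedra, one for each square, with two opposite vertices at the two ends \cite{CKP}. The half-octahedra at either end form a cell of $\{4,4,4\}$. Divide by translations to get a link in $T^2\times\R$ with two crossings and two components. Both cells are then cones over $T_{1+i}$. Each vertex link has two squares, colored like a checkerboard by the two cells, so it is $T^*_{1+i}$. Since $T^2\times\R$ is the Hopf link complement, $\U^{1+i}_{1+i}$ is a link complement.

\subsection{Modulus $1+\zeta$}

Take vertices $V_k$ for $k\in\F_3$. Take one edge for each line of slope $k$ in $\F_3^2$, joining the two vertices other than $V_k$. Take one triangle for each point of $\F_3^2$, bounded by the three non-vertical lines through it. The cell $C_a$ is the cone over the six triangles $(a',j)$ with $a'\neq a$, which form $T_{1+\zeta}$. Each vertex link is the graph $K_{3,3}$ with three hexagons, that is, $T^*_{1+\zeta}$.

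The cusps $C_1$ and $C_2$ are collars. So $\M$ deformation retracts onto the union of the cusp $C_0$, the three vertex tori, and the three triangles $(0,j)$. Each vertex torus meets the boundary of $C_0$ in one embedded hexagon. The triangle $(0,j)$ is attached along a straight line $\lambda_j$ in this boundary, with a detour at each $V_k$ along a link edge joining opposite corners of the hexagon. The detour is a short slope $\mu_{kj}$, and $\mu_{k0}\mu_{k1}\mu_{k2}=1$.

Fill each $V_k$ along $\mu_{k0}$. The triangle $(0,0)$ kills $\lambda_0$. Fill $C_0$ along a slope meeting $\lambda_0$ once, so that $C_0$ is dead. With $t_k=\mu_{k1}$, the remaining group is
\[
\langle t_0,t_1,t_2\mid t_0t_1t_2,\ t_0^{-1}t_1^{-1}t_2^{-1}\rangle\cong\Z^2 .
\]
So the partially filled manifold, which has two cusps, is $T^2\times\R$. Hence $\U^{1+\zeta}_{1+\zeta}$ is a link complement.

\subsection{Modulus 2}

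In $T_2$, two edges with the same endpoints form a short slope. Coning this bigon off in two adjacent cells gives a four-punctured sphere, which we call a \emph{pillow}. At either of its two vertices, the two cells form an annulus in the vertex link. The boundary of the pillow is the core of this annulus, which is again short.

\emph{Type $\{4,4,4\}$.} Color the four squares of $T_2$ like a checkerboard, and take two copies of each, numbered 0 and 1. The vertices are $V_{xy}$ with $x,y\in\F_2$. The cell $C_{xy}$ is the cone over copy $x$ of the black squares and copy $y$ of the white ones. Each cell contains all edges, so the coned-off space is simply connected.

Number the short slopes 1 and 2. A pillow consists of two vertices differing in coordinate $k$ and two cells differing in coordinate $l$. It has slope $l$ at the vertices and slope $k$ at the cells. Fill $V_{00},V_{11},C_{11}$ along slope 2, and the other cusps along slope 1. The following pillows, taken in order, each kill the underlined cusp:
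\[
\begin{array}{llll}
\underline{V_{00}}V_{10}C_{00}C_{10},&V_{00}\underline{V_{10}}C_{00}C_{01},&V_{00}V_{10}C_{01}\underline{C_{11}},&V_{00}V_{01}\underline{C_{01}}C_{11},\\
V_{10}\underline{V_{11}}C_{01}C_{11},&V_{10}V_{11}\underline{C_{00}}C_{01},&V_{10}V_{11}\underline{C_{10}}C_{11},&V_{00}\underline{V_{01}}C_{00}C_{01}.
\end{array}
\]

\emph{Type $\{3,6,3\}$.} In the boundary of the 4-simplex, let $V_1,\dots,V_5$ be the vertices and $C_a$ the center of the tetrahedron opposite to $V_a$. Remove these ten points, and take the double cover branched over the segments $V_aC_b$ with $a\ne b$. The cells are cones over $T_2$, and the vertex links are $T_2^*$. Any two vertices are adjacent and any three lie in a cell, which contains all edges between them. So the coned-off space is simply connected.

The short slopes at $V_a$ and at $C_a$ correspond to the three ways of splitting the other four indices into pairs. Write $V_a(bc)$ and $C_a(bc)$ for the slope with $bc$ as one pair. For distinct $a,b,c,d$, the pillow $V_aV_bC_cC_d$ has slopes $V_a(cd),V_b(cd),C_c(ab),C_d(ab)$. Fill along
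\[
V_1(23),\ V_2(34),\ V_3(24),\ V_4(25),\ V_5(12),\ C_1(23),\ C_2(13),\ C_3(12),\ C_4(12),\ C_5(12).
\]
The following pillows, taken in order, kill all ten cusps:
\[
\begin{array}{lllll}
\underline{V_1}V_2C_3C_4,&V_1\underline{V_2}C_3C_5,&V_1V_3C_2\underline{C_4},&V_2V_3C_1\underline{C_5},&V_1\underline{V_3}C_2C_5,\\
V_1V_4\underline{C_2}C_5,&V_1\underline{V_5}C_2C_4,&V_1V_5\underline{C_3}C_4,&V_2V_5\underline{C_1}C_4,&V_1\underline{V_4}C_3C_5.
\end{array}
\]

\subsection{Modulus $2+2i$}

Let $W$ be the reflection group of the regular ideal octahedron. Name the black faces $b_1,\dots,b_4$, and let $w_j$ be the white face opposite to $b_j$. Each vertex lies on faces $b_j,b_k,w_l,w_m$ with four distinct indices. There $b_jb_k$ and $w_lw_m$ translate by $2$ and $2i$. Let $E\cong\F_2^6$ be the abelianization of $W$ modulo $b_1b_2w_3w_4$ and $b_3b_4w_1w_2$. Call the two corresponding opposite vertices the \emph{poles}.

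The kernel of $W\to E$ is torsion-free and defines a manifold $\M$ with 64 octahedra. Its cusp lattices are $(2+2i)\Z[i]$ over the poles and $4\Z[i]$ elsewhere. Merging half-octahedra around the poles gives cells over $T_{2+2i}$. The vertex links are also $T^*_{2+2i}$, since their squares have twice the area.

First fill every cusp along $(b_jb_k)^2$, and call the result $Y$. Then $\pi_1(Y)$ is the kernel of $W'\to E$, where $W'$ is obtained from $W$ by making the $b_j$ commute. The group $W'$ is the amalgam of $B=\langle b_1,\dots,b_4\rangle$ with the four groups $B_j\times\langle w_j\rangle$ along $B_j=\langle b_k:k\ne j\rangle$. All these finite groups inject into $E$. So $\pi_1(Y)$ is the fundamental group of the graph $\mathcal G$ with vertex set $E/B\cong\F_2^2$ and with one edge of type $j$ for each coset of $B_j\times\langle w_j\rangle$. This graph is a square with four parallel edges along each side. They have types $1,1,2,2$ or $3,3,4,4$.

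An edge of type $j$ corresponds to a surface in $\M$ made of eight copies of the face $w_j$. This is a six-punctured sphere whose boundary slopes are filling slopes of $Y$. The core of a filled cusp traces a cycle in $\mathcal G$, and the cusp meets exactly the spheres on that cycle, once each. Over the pole on $b_3,b_4,w_1,w_2$, the core is a bigon with edges of types 1 and 2. All such bigons occur, because $b_1,b_2,w_3$ form a basis of $E/\langle b_3,b_4,w_1\rangle$. The other pole is analogous. Over the remaining vertices, the core runs once around the square.

Select one core that runs around the square. On each side, select three bigons that join its four edges in a path. Refill these 13 cusps along slopes that meet the old ones once. Attaching discs to $\mathcal G$ along the 13 cycles gives a collapsible complex: collapse the bigons from the ends of each path towards the edge used by the square, and then collapse the square. At each collapse, the sphere of the free edge kills the old slope of that cusp. So the new fundamental group is a quotient of $\pi_1(Y)$ in which the 13 cores are trivial. It is therefore trivial, and $\U^{1+i}_{2+2i}$ is a link complement.

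\subsection{Modulus 3}

The vertices are the 3-element subsets $S$ of $\{\infty,0,1,2,3,4\}$. Two are adjacent if they share two elements, and the faces are the induced 4-cycles. The nine neighbors of $S$ span a product of two triangles, which is $T_3$. Let $C_S$ be the cone over it. The edges at $S$ are indexed by $S\times S^c$, and two of them span a face if they differ in both coordinates. So the vertex link is a $3\times3$ torus whose diagonal lines are the rows and columns of $S\times S^c$. The cycles of this Johnson graph are generated by triangles and induced 4-cycles. Every triangle lies in a cell, so the coned-off space is simply connected.

A straight line in the link of $S$ is the graph of a bijection $s\mapsto s'$ from $S$ to $S^c$. We denote the two short slopes at $S$ by $\pm$, according to the sign of $(s_1,s_1',s_2,s_2',s_3,s_3')$ as a permutation of $(\infty,0,1,2,3,4)$. The two short slopes at $C_S$ are the triangles lying in a 4-element set, called \emph{up}, and those sharing a pair, called \emph{down}. Fill $C_S$ along the up slope if $\infty\in S$, and along the down slope otherwise.

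For digits $a,b$, write $V_{ab}$ for the vertex $\{\infty,a,b\}$ and $W_{ab}$ for its complement. For an even permutation $(a,b,c,d,e)$ of the digits, let $[abcd]$ be the face with vertices $\{a,\infty,c\}$, $\{a,e,c\}$, $\{a,e,d\}$, $\{a,\infty,d\}$. Its corners point along the slopes
\[
[abcd]:\qquad V_{ac}^+,\quad W_{bc}^+,\quad V_{ad}^-,\quad W_{bd}^- .
\]

\begin{lemma}\label{lem:pyramid}
If the four slopes of $[abcd]$ are dead, then so are the cusps $C_{\{\infty,a,b\}}$ and $C_{\{c,d,e\}}$. If these two cusps are dead, then any three of the four slopes kill the fourth.
\end{lemma}

\begin{proof}
Form the pyramid over the face with apex $\{a,c,d\}$ or $\{a,\infty,e\}$. Coning off its four triangles in their cells gives a planar surface. At the apex, its boundary consists of two diagonal steps $\pm(1+i)$ and two steps $\pm(1-i)$. Their sum lies in $3\Z[i]$, so it is zero. At a base vertex, the boundary consists of one diagonal step of each kind and the unit step given by the corner of the face. The sum must then be three times this unit step, which is the listed slope.

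For the first apex, the cell slopes are down at $\{a,b,c\}$ and $\{a,b,d\}$, and up at $\{\infty,c,d\}$ and $\{c,d,e\}$. For the second, they are down at $\{a,b,e\}$ and $\{\infty,a,b\}$, and up at $\{\infty,c,e\}$ and $\{\infty,d,e\}$. In each case only the last up, respectively down, slope is not a filling slope. Both claims follow.
\end{proof}

The 3-cycle $(234)$ has four orbits on pairs of digits:
\[
x=\{01\},\qquad p=\{02,03,04\},\qquad q=\{12,13,14\},\qquad r=\{23,24,34\}.
\]
Fill the vertices along
\[
V_x^+,\ V_p^-,\ V_q^+,\ V_r^+,\qquad W_x^-,\ W_p^-,\ W_q^+,\ W_r^- .
\]
All slopes of $[0214]$, $[2130]$ and $[3210]$ are filling slopes. By Lemma~\ref{lem:pyramid} and the symmetry $(234)$, all cells are dead, except possibly the two belonging to the pair $01$. Now apply the second half of the lemma to the following faces, in order, together with their images under $(234)$:
\[
\begin{array}{c|cccccccc}
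\text{face}&[2314]&[2340]&[0243]&[2034]&[2013]&[1240]&[1234]&[2143]\\\hline
\text{kills}&V_r^-&W_r^+&V_p^+&W_p^+&W_x^+&V_x^-&V_q^-&W_q^-
\end{array}
\]
All vertices are now dead, and $[0123]$ kills the last two cells. So $\U^{1+i}_3$ is a link complement.

\section{Rod Complements and the Picard Group}\label{sec:rods}

\begin{lemma}\label{lem:rods}
The manifold $\Rod_n$ is a link complement with $3n^2$ cusps, volume $2n^3v_8$, and at least $48n^3$ isometries.
\end{lemma}

\begin{proof}
The manifold $\Rod_1$ is the complement of the Borromean rings and has volume $2v_8$ \cite{HP}. It is covered by $\Rod_n$ with degree $n^3$. Choose one rod in each direction in $\R^3/n\Z^3$. A product of three circle homeomorphisms identifies the complement of these three rods with $\Rod_1\subset S^3$. The other rods form a link in it, so $\Rod_n$ is a link complement.

The rods are preserved by $\Z^3$, by sign changes and cyclic permutations of the coordinates, and by $(x,y,t)\mapsto(y+\frac12,x+\frac12,t+\frac12)$. This gives a group of order $48n^3$ acting on $\Rod_n$. By Mostow--Prasad rigidity, it embeds in the isometry group.
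\end{proof}

Let $\Pi=\PSL(2,\Z[i])$ be the Picard group. For nonzero $\mu\in\Z[i]$, let $\Lambda_\mu$ be its quotient by the normal closure of $p_\mu$. This is the group of the closed orbifold $O_\mu$ obtained by Dehn filling along $\mu$. Multiplying $\mu$ by $i$ amounts to conjugating $\Pi$ in $\PGL(2,\Z[i])$, so we consider $\mu$ up to units.

The quotient of $\Rod_1$ by its 24 orientation-preserving symmetries above has volume $v_8/12$ and a non-rigid cusp. By (A), it is $\H^3/\Pi$. Putting the rods back shows that some $O_{\mu_0}$ is Euclidean. Its group $\Lambda_{\mu_0}$ acts on $\R^3$ preserving the rods, with translation subgroup $\Z^3$.

We need the following form of group theoretic Dehn filling \cite[Theorems 6.8 and 7.19]{DGO}.

\begin{enumerate}
\item[(E)] Let $\Lambda$ be a group that is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element $g$. Let $E(g)$ be the maximal virtually cyclic subgroup containing $g$. There is a finite subset of $E(g)\setminus1$ such that every normal subgroup of $E(g)$ avoiding it has normal closure of infinite index in $\Lambda$.
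\end{enumerate}

The index is infinite because a second, independent subgroup $E(g')$ can be filled trivially, and then it survives in the quotient.

\begin{lemma}\label{lem:picard}
All but finitely many link complements whose group is normal in $\Pi$ are rod complements.
\end{lemma}

\begin{proof}
Such a group $N$ is the normal closure of its translation lattice $L\subset\Z[i]$. By (D), $L$ has a basis $\mu,\lambda$ with $|\mu|\le6$. Fix a value of $\mu$ that occurs for infinitely many $N$. The image $K$ of $N$ in $\Lambda_\mu$ has finite index and is the normal closure of $p_\lambda$. It is the fundamental group of a manifold cover of $O_\mu$. Let $g=p_\nu$ for some $\nu\in\Z[i]$ that is not a real multiple of $\mu$. As $N$ varies, the order of $g$ in $\Lambda_\mu/K=\Pi/N$ tends to infinity. In particular $g$ has infinite order in $\Lambda_\mu$.

\emph{Step 1: using} (E). Suppose that $g$ is as in (E), and let $E^+\subset E(g)$ be the subgroup fixing both ends of its axis. Suppose also that every $K\cap E^+$ is torsion-free. A nontrivial element of $K\cap E^+$ has a common power with $g$, so it lies in only finitely many of the groups $K$. Thus $K\cap E^+$ eventually avoids any finite subset of $E(g)\setminus1$. It is normal in $E(g)$ and contains $p_\lambda$, so its normal closure is $K$. This contradicts (E).

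\emph{Step 2: $\mu$ is not real.} The group $\Pi$ is the rotation subgroup of the reflection group generated by $r_0$ in the unit sphere and by $r_3,r_1,r_4,r_2$ in the planes $x=0$, $x=\frac12$, $y=0$, $y=\frac12$. Its Coxeter diagram is the path $r_3,r_1,r_0,r_2,r_4$ with labels $\infty,3,3,\infty$. We have $p_1=r_1r_3$ and $p_i=r_2r_4$. So for a positive integer $n$, the group $\Lambda_n$ is the rotation subgroup of the Coxeter group $[n,3,3,\infty]$. It is finite for $n=1$.

For $n\ge2$, this Coxeter group splits as
\[
\langle C,r_2\rangle*_C\big(C\times\langle r_4\rangle\big),\qquad C=\langle r_3,r_1,r_0\rangle .
\]
It is not virtually cyclic, since $C$ has index at least 3 in the first factor. The element $g=r_2r_4$ is loxodromic on the Bass--Serre tree. Two adjacent edges of its axis have joint stabilizer $C\cap r_2Cr_2=\langle r_1,r_3\rangle$, which is finite. So $g$ is WPD \cite{MO}. Torsion elements of $E^+$ fix the axis, so they lie in $\langle p_1\rangle$. This group meets $K$ trivially because $n$ is primitive in $L$. Step~1 gives a contradiction.

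\emph{Step 3: $O_\mu$ is Euclidean.} Now $\mu=a+bi$ with $ab\ne0$. Let $\Lambda_\mu$ act on a tree without inversions, and let $X_j$ be the fixed subtree of the finite-order generator $r_0r_j$. If $j$ is odd and $k$ is even, then $r_0r_j$ and $r_0r_k$ generate a finite group, so $X_j$ meets $X_k$. If $X_1$ and $X_3$ are disjoint, then $X_2$ and $X_4$ both contain the segment between them. Hence $p_1$ or $p_i$ is elliptic. The relation $p_1^ap_i^b=1$ makes both elliptic. So the four subtrees meet pairwise, and $\Lambda_\mu$ has a fixed point.

Thus $O_\mu$ has no essential splitting along spherical or Euclidean 2-orbifolds. By geometrization \cite{BLP}, it is geometric. It has a point with local group $A_4$, the rotation subgroup of $\langle r_1,r_0,r_2\rangle$, so its geometry has constant curvature. It is not spherical, since $\Lambda_\mu$ is infinite. It is not hyperbolic, since then $K$ would be torsion-free and Step~1 would apply.

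\emph{Step 4: $\mu=\mu_0$.} Suppose that $O_\mu$ is Euclidean. Then $\Lambda_\mu$ is solvable. It maps onto $\PSL(2,\Z[i]/q)$ for each prime $q$ dividing $\mu$, and this group is solvable only for $q=1+i$. So $\mu$ is a power of $1+i$. Of two different powers, the smaller one gives a proper quotient of the group of the larger, as reduction modulo the larger shows. A proper quotient of a 3-dimensional crystallographic group is not 3-dimensional crystallographic. So at most one $\mu$ gives a Euclidean orbifold, and it is $\mu_0$.

\emph{Step 5.} The element $p_\lambda\in\Lambda_{\mu_0}$ preserves a rod. If it is a translation, say by length $n$, then its normal closure $K$ is $n\Z^3$, and $\H^3/N=\Rod_n$. Otherwise it is a screw motion. Its commutator with a unit translation perpendicular to the rod is then a nonzero translation of length at most 2. The conjugates of this translation span a sublattice of bounded index in $\Z^3$. This leaves only finitely many $K$.
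\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

(1) Lemmas~\ref{lem:five} and \ref{lem:elim}, together with \cite{Goe}, show that every exception is in Table~\ref{table}. The unmarked entries are link complements by \cite{Goe} and Section~\ref{sec:links}. They are distinguished by their volumes and invariant trace fields. Those of type $\{3,3,6\}$ have at least $12/v_3>24/v_8$ isometries per unit volume. For the others, complex conjugation normalizes $U^\tau_z$, and $\Gamma_\tau$ has covolume less than $v_8/12$. So they also violate \eqref{eq:bound}.

(2) By Lemma~\ref{lem:rods}, $\Rod_n$ is a link complement with at least $24/v_8$ isometries per unit volume. It is commensurable with $\Pi$. Comparing volumes and numbers of cusps with the entries for $u=i$ shows that it is not in the table unless $n=2$. So equality follows from (1).

(3) The last sentence is Lemma~\ref{lem:onecusp}. The hypothesis says that $\H^3/\Delta$ has one cusp and volume less than $v_*$. We claim that there are only finitely many such orbifolds. Otherwise, by Dunbar and Meyerhoff \cite{DM}, infinitely many of them are Dehn fillings of a single orbifold whose volume is the limit of theirs. That orbifold has volume at most $v_*$, a non-rigid cusp, and a second, unfilled cusp. This contradicts (A).

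If the cusp of $\Delta$ is rigid, then $\Delta$ contributes finitely many link complements by Lemma~\ref{lem:rigid}. If not, then $\Delta=\Pi$ by (A), and Lemma~\ref{lem:picard} finishes the proof. \qed

\section{Discussion}

\subsection{Regularity and Finiteness}

The rod complements are tessellated by octahedra, and their rotation groups have at most two orbits of oriented flags. So G\"orner's finiteness theorem already fails when one orbit is replaced by two. For octahedra, Theorem~\ref{thm:main}(3) shows that the rod complements are the only infinite family that is transitive on cusps and has two orbits. Unlike the list in part (1), the finite set in part (3) is not explicit.

\subsection{The Unsettled Cases}

The polytope corresponding to $\U^{1+\zeta}_3$ is finite \cite{MS}, and the manifold has 54 cusps. We have not found a simply connected filling by hand. It is smaller than manifolds handled by computer in \cite{Goe}. For $\U^{1+\zeta}_{2+2\zeta}$, we could not decide whether the volume is finite. These two cases are all that separates Theorem~\ref{thm:main}(1) from an exact count.

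The two cases left open in \cite{Goe} are of type $\{5,3,6\}$ with modulus $2+\zeta$ and of type $\{3,4,4\}$ with modulus $4+2i$. If they are link complements, they belong to the finite set in Theorem~\ref{thm:main}(3), and they satisfy \eqref{eq:bound}.

\begin{thebibliography}{DGO}
\bibitem[Ada]{Ada} C. Adams, \emph{Limit volumes of hyperbolic three-orbifolds}, J. Differential Geom. 34 (1991).
\bibitem[Ago]{Ago} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000).
\bibitem[BGR]{BGR} M. Baker, M. Goerner, A. Reid, \emph{All principal congruence link groups}, arXiv:1802.01275.
\bibitem[BLP]{BLP} M. Boileau, B. Leeb, J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005).
\bibitem[CKP]{CKP} A. Champanerkar, I. Kofman, J. Purcell, \emph{Geometrically and diagrammatically maximal knots}, J. London Math. Soc. 94 (2016).
\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).
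\bibitem[DK]{DK} S. Drewitz, R. Kellerhals, \emph{The non-arithmetic cusped hyperbolic 3-orbifold of minimal volume}, arXiv:2106.12279.
\bibitem[DM]{DM} W. Dunbar, R. Meyerhoff, \emph{Volumes of hyperbolic 3-orbifolds}, Indiana Univ. Math. J. 43 (1994).
\bibitem[FKP]{FKP} D. Futer, E. Kalfagianni, J. Purcell, \emph{Symmetric links and Conway sums: volume and Jones polynomial}, arXiv:0804.1542.
\bibitem[G\"or]{Goe} M. G\"orner, \emph{Regular tessellation link complements}, arXiv:1406.2827.
\bibitem[Har]{Har} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $GL_2$}, Invent. Math. 89 (1987).
\bibitem[HP]{HP} C. O. Y. Hui, J. Purcell, \emph{On the geometry of rod packings in the 3-torus}, arXiv:2212.04662.
\bibitem[Lac]{Lac} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).
\bibitem[Lan]{Lan} R. Langlands, \emph{Base change for $GL(2)$}, Ann. of Math. Studies 96, 1980.
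\bibitem[MR]{MR} C. Maclachlan, A. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Springer, 2003.
\bibitem[MS]{MS} P. McMullen, E. Schulte, \emph{Abstract regular polytopes}, Cambridge Univ. Press, 2002, Chapters 10 and 11.
\bibitem[Mey]{Mey} R. Meyerhoff, \emph{The cusped hyperbolic 3-orbifold of minimum volume}, Bull. Amer. Math. Soc. 13 (1985).
\bibitem[MO]{MO} A. Minasyan, D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).
\bibitem[NR]{NR} W. Neumann, A. Reid, \emph{Notes on Adams' small volume orbifolds}, in Topology '90, de Gruyter, 1992.
\bibitem[PP]{PP} L. Paoluzzi, J. Porti, \emph{Hyperbolic isometries versus symmetries of links}, arXiv:math/0603219.
\end{thebibliography}

\end{document}
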